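\documentclass[aps,amsmath,amsfonts,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Global Dynamics and a Self-Locked Phase of the Two-Species Dicke Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible long-time states of the semi-classical Dicke model for two atomic ensembles with arbitrary frequencies and couplings in a lossy cavity. Every trajectory converges to a fixed point or to a periodic orbit with constant cavity field. For unequal atomic frequencies the mixed phases, in which one ensemble is inverted, are unstable at all couplings. If the ensemble of lower frequency has the larger single-atom coupling, a second critical line lies inside the superradiant phase. Beyond it the cavity field can lock to the value at which the two dressed atomic frequencies coincide, and the ensembles then precess forever in antiphase. We obtain the line and the orbit in closed form and prove that, on an open set of parameters, the orbit attracts from one side with a $1/t$ law. The probability of reaching it jumps from zero to one at the line, although the stationary superradiant state remains stable. For nearly identical ensembles we also find its basin of attraction at a finite distance from the line.
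\end{abstract}

\maketitle

\section{Introduction}

The Dicke model of many two-level atoms coupled to one field mode has a transition from a normal to a superradiant phase \cite{dicke,hepp}. Its open version can be engineered with Raman transitions \cite{dimer} and has been realized with a condensate in an optical cavity \cite{baumann}. Bhattacherjee \cite{bhatt} studied the extension to two ensembles. That work identified mixed phases, with one ensemble normal and the other inverted, and located their zero-frequency instabilities. It predicted a transition from a mixed to the superradiant phase, and a range of couplings in which the transition is forbidden. Mivehvar \cite{mivehvar} later treated equal frequencies and couplings of equal magnitude. A total spin is then conserved, and its sectors support coexisting superradiant states and numerically observed persistent oscillations (see also Ref.~\cite{iemini}). The case without this conservation law was left open there. Other oscillating phases have been obtained by adding an ingredient to the model: a dispersive nonlinearity \cite{bhaseen}, unbalanced counter-rotating terms \cite{stitely}, complex coupling phases \cite{dogra,chiacchio,jach}, incoherent pumping \cite{patra}, a coherent cavity drive \cite{nairn}, or more cavity modes \cite{leonhardt}.

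Here we study the unmodified equations of Ref.~\cite{bhatt} with general parameters and initial states. We classify all long-time limits and count the unstable modes of the fixed points, which shows that the forbidden range disappears for unequal atomic frequencies. Our main result is an oscillating phase that needs neither a conserved total spin nor an added ingredient. We call it the locked phase. Its onset, Eq.~(\ref{eta}), is not accompanied by any instability of the stationary superradiant state. Nevertheless, the fraction of initial states that it captures tends to one as the onset is approached from above, Eq.~(\ref{jump}). All results are analytic and concern the semi-classical equations, which describe the limit of large atom number at fixed time \cite{carollo}.

\section{The Model}

Two ensembles of $N_1$ and $N_2$ atoms couple to a cavity mode of frequency $\omega_c$ and decay rate $\kappa$. With $\hbar=1$,
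\begin{equation}
H=\omega_c a^\dagger a+\sum_{j=1,2}\left[\omega_jJ_{jz}+g_j(a+a^\dagger)J_{jx}\right],\qquad g_j=\frac{2\lambda_j}{\sqrt{N_j}} .
\end{equation}
All parameters are positive. The spins have lengths $S_j=N_j/2$, so $g_j^2S_j=2\lambda_j^2$. The semi-classical field obeys $\dot a=-(\kappa+i\omega_c)a-iD$, where $D=\sum_jg_jJ_{jx}$. Writing $x=a+a^*$ and eliminating the other quadrature in the usual way gives
\begin{equation}\label{eom}
m\ddot x+\gamma\dot x+Kx=-D,\qquad \dot{\vec J}_j=\vec B_j(x)\times\vec J_j,\qquad \vec B_j(x)=(g_jx,0,\omega_j),
\end{equation}
with
\begin{equation}
m=\frac1{2\omega_c},\qquad\gamma=\frac{\kappa}{\omega_c},\qquad K=\frac{\omega_c^2+\kappa^2}{2\omega_c}.
\end{equation}
The phase space is the product of a plane and two spheres, and ``almost every'' refers to its six-dimensional volume. Direct differentiation shows that
\begin{equation}\label{E}
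E=\frac m2\dot x^2+\frac K2x^2+\sum_j\vec B_j(x)\cdot\vec J_j\qquad\text{satisfies}\qquad\dot E=-\gamma\dot x^2 .
\end{equation}
The sublevel sets of $E$ are compact. By LaSalle's principle \cite{lasalle}, the limit set of any trajectory is compact, connected and invariant, lies in one level set of $E$, and consists of motions with constant $x$.

To find these motions, fix a value $x_0$ and put $\xi=x-x_0$. The dressed frequencies are $\Omega_j=(\omega_j^2+g_j^2x_0^2)^{1/2}$. With $\vec n_j=\vec B_j(x_0)/\Omega_j$, define
\begin{equation}
I_j=\vec J_j\cdot\vec n_j,\qquad z_j=\vec J_j\cdot(\hat y\times\vec n_j)+iJ_{jy},\qquad b_j=\frac{g_j\omega_j}{\Omega_j},\qquad c_j=\frac{g_j^2x_0}{\Omega_j}.
\end{equation}
Then $I_j^2+|z_j|^2=S_j^2$, and without approximation
\begin{equation}\label{frame}
\dot z_j=i(\Omega_j+c_j\xi)z_j-ib_j\xi I_j,\qquad\dot I_j=b_j\xi\im z_j,\qquad D=\sum_j(c_jI_j+b_j\re z_j).
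\end{equation}
If $x\equiv x_0$, the $I_j$ are constant and $z_j\propto e^{i\Omega_jt}$, while $D=-Kx_0$ must be constant. Since $b_j>0$, there are only two possibilities.

\medskip\noindent\emph{Fixed points:} Here $z_1=z_2=0$ and $I_j=-s_jS_j$, with $s_j=1$ for a normal and $s_j=-1$ for an inverted ensemble. The field satisfies
\begin{equation}\label{fp}
x_0\Big[K-\sum_j\frac{2s_j\lambda_j^2}{\Omega_j(x_0)}\Big]=0 .
\end{equation}
The bracket is analytic and tends to $K$ at infinity, so there are finitely many fixed points. Those with $x_0=0$ are the normal, inverted and two mixed phases of Ref.~\cite{bhatt}. For $s_1=s_2=1$ the bracket increases with $|x_0|$. It has a pair of nonzero roots, the stationary superradiant states, exactly when
\begin{equation}\label{SR}
\frac{\lambda_1^2}{\omega_1}+\frac{\lambda_2^2}{\omega_2}>\frac K2 .
\end{equation}

\medskip\noindent\emph{Dark orbits:} Here $z_j\ne0$ and
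\begin{equation}\label{dark}
\Omega_1=\Omega_2,\qquad b_1z_1=-b_2z_2,\qquad Kx_0+c_1I_1+c_2I_2=0 .
\end{equation}
The oscillating dipoles cancel, so the cavity does not damp them. For $\omega_1\neq\omega_2$, the first condition can be met only if
\begin{equation}\label{order}
(\omega_1-\omega_2)(g_1-g_2)<0 .
\end{equation}
It then fixes $x_0=\pm x_*$ and $\Omega_1=\Omega_2=\Omega$, where
\begin{equation}\label{lock}
x_*^2=\frac{\omega_1^2-\omega_2^2}{g_2^2-g_1^2},\qquad
\Omega^2=\frac{g_2^2\omega_1^2-g_1^2\omega_2^2}{g_2^2-g_1^2},\qquad
|a|^2=\Big(1+\frac{\kappa^2}{\omega_c^2}\Big)\frac{x_*^2}{4}.
\end{equation}
We call these dark orbits \emph{locked}. The matching of dressed frequencies resembles the Hartmann--Hahn condition \cite{hh}, except that the system itself selects the matching field. The cancellation resembles the antiphase motion of pendulums on a common support \cite{yi}.

Let $\phi_j$ be the cone angles of the precession, $I_j=-S_j\cos\phi_j$. Set $p_j=\lambda_j^2\cos\phi_j$, $r_j=\omega_j/g_j$ and $h=K\Omega/2$. The remaining conditions in Eq.~(\ref{dark}) fix the relative phase of $z_1,z_2$ and require
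\begin{equation}\label{p}
p_1+p_2=h,\qquad r_1^2(\lambda_1^4-p_1^2)=r_2^2(\lambda_2^4-p_2^2)\equiv\rho^2>0 .
\end{equation}
This is a quadratic equation for $p_1$, since Eq.~(\ref{order}) implies $r_1\ne r_2$. Each admissible root gives one orbit for each sign of $x_0$. The two are related by parity, and we discuss $x_0=x_*>0$. Because $|p_j|<\lambda_j^2$, a root can exist only if
\begin{equation}\label{eta}
\eta\equiv\frac{4\omega_c(\lambda_1^2+\lambda_2^2)}{(\omega_c^2+\kappa^2)\,\Omega}-1>0 .
\end{equation}
Conversely, suppose that
\begin{equation}\label{window}
|\lambda_1^2-\lambda_2^2|<h<\lambda_1^2+\lambda_2^2 ,
\end{equation}
which holds for all small $\eta>0$. The admissible interval is then $h-\lambda_2^2<p_1<\lambda_1^2$. The difference $r_1^2(\lambda_1^4-p_1^2)-r_2^2(\lambda_2^4-p_2^2)$ is positive at its left end and negative at its right end. Hence there is exactly one root, and the slope there is negative:
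\begin{equation}\label{simple}
r_1^2p_1+r_2^2p_2>0 .
\end{equation}

\medskip\noindent\emph{Convergence:} For $\omega_1\ne\omega_2$ we have found finitely many disjoint fixed points and closed orbits, so a connected limit set is just one of them. If $\omega_1=\omega_2$ and $g_1\ne g_2$, dark orbits have $x_0=0$. The limiting energy fixes $I_1+I_2$, and $g_1^2(S_1^2-I_1^2)=g_2^2(S_2^2-I_2^2)$ leaves at most two orbits. If also $g_1=g_2$, then $\ell=|\vec J_1+\vec J_2|$ is conserved. For $\ell>0$ the relations $I_1+I_2=\pm\ell$ and $I_1^2-I_2^2=S_1^2-S_2^2$, with Eq.~(\ref{dark}), again leave finitely many orbits. For $\ell=0$ we have $D\equiv0$, so $x$ decays exponentially and the $J_{jz}$ converge, which selects one orbit or point.

Thus \emph{for all parameters, every trajectory converges to a single fixed point or a single dark orbit, and $a(t)$ has a limit.} The model has no chaotic or quasiperiodic attractors.

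\section{Dynamical Phase Diagrams}

We now ask which limit is reached. We use two standard facts about smooth flows and diffeomorphisms \cite{hps,vdb}.

(A) The points converging to a fixed point that has an expanding eigenvalue form a null set. They lie in countably many images of its center-stable manifold.

(B) Suppose a fixed point has only neutral and contracting eigenvalues. It then has a local $C^3$ center manifold, tangent to the neutral subspace, which contains every orbit that stays nearby for all times. A neighborhood projects continuously onto this manifold along strong stable fibers. While a trajectory and its projection stay nearby, the projection is itself a trajectory and the two approach each other exponentially. These objects depend continuously on parameters. The fiber through the fixed point, its strong stable manifold, does so in the $C^1$ sense.

\medskip\noindent\emph{Normal, inverted and mixed phases:} Linearize Eq.~(\ref{frame}) at any fixed point, with $X_j=b_j\re z_j$ and $q_j=2s_j\lambda_j^2\omega_j^2/\Omega_j$:
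\begin{equation}
\ddot X_j+\Omega_j^2X_j=-q_j\xi,\qquad m\ddot\xi+\gamma\dot\xi+K\xi=-X_1-X_2 .
\end{equation}
The characteristic polynomial is $F(\mu)\prod_j(\mu^2+\Omega_j^2)$, where
\begin{equation}
F(\mu)=m\mu^2+\gamma\mu+K-\sum_j\frac{q_j}{\mu^2+\Omega_j^2}.
\end{equation}
Let $\Omega_1\ne\Omega_2$. Then $\pm i\Omega_j$ are not roots. Since $\im F(ik)=\gamma k$, the only possible root on the imaginary axis is $\mu=0$.

We count unstable roots by the classical Kelvin--Tait--Chetaev argument \cite{km}. The quadratic form
\begin{equation}\label{E2}
E_2=\frac m2\dot\xi^2+\frac{F(0)}2\xi^2+\sum_j\frac{\dot X_j^2+\Omega_j^2(X_j+q_j\xi/\Omega_j^2)^2}{2q_j}
\end{equation}
is the second-order part of $E$ and obeys $\dot E_2=-\gamma\dot\xi^2$. It is therefore nonnegative on the stable subspace and nonpositive on the unstable one. If $F(0)\neq0$, these subspaces are complementary and $E_2$ is nondegenerate, so their dimensions equal its numbers of positive and negative squares. With $n$ inverted ensembles, the number of eigenvalues with positive real part is thus
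\begin{equation}\label{count}
n_u=\begin{cases}2n,&F(0)\ge0,\\ 2n+1,&F(0)<0.\end{cases}
\end{equation}
The case $F(0)=0$ follows by adding a small positive constant to $F$, which moves the simple zero root to the left because $F'(0)=\gamma$. The same count applies to a single ensemble. If $\Omega_1=\Omega_2$, two eigenvalues are $\pm i\Omega_1$ and the other four are those of a single ensemble with $q=q_1+q_2$.

For $\omega_1\ne\omega_2$, the mixed phases are therefore unstable at all couplings. The mechanism is akin to the negative-mass instability observed in Ref.~\cite{kohler}. The mixed-phase boundaries of Ref.~\cite{bhatt} are the lines $F(0)=0$, where $n_u$ changes from two to three. When Eq.~(\ref{SR}) holds, all four fixed points with $x=0$ are unstable and no dark orbit has $x=0$. By (A), almost every trajectory then ends with a nonzero field, so there is no forbidden range.

Suppose further that Eq.~(\ref{order}) fails or that $\eta\le0$. There is then no locked orbit. A fixed point with $\Omega_1=\Omega_2$ would need Eq.~(\ref{order}) and $\sum_js_j\lambda_j^2=h$, which for $\eta\le0$ excludes an inverted ensemble. So Eq.~(\ref{count}) makes every fixed point with an inverted ensemble unstable. In this whole region, \emph{almost every trajectory converges to a stationary superradiant state if Eq.~(\ref{SR}) holds, and to the normal state otherwise.}

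\medskip\noindent\emph{Fluctuations about the locked phase:} Assume Eqs.~(\ref{order}) and (\ref{window}). On the locked orbit define
\[
\zeta=b_1z_1=-b_2z_2,\qquad W=(c_1-c_2)\zeta,\qquad A_j=-b_j^2I_j=\frac{2\omega_j^2p_j}{\Omega^2},\qquad Q=A_1+A_2,
\]
and suppose $Q>0$. Note that $|\zeta|=2\rho/\Omega$. For the fluctuations put $Z=\sum_jb_j\delta z_j$ and $P=\sum_jc_j\delta I_j$. Equation (\ref{frame}) gives
\begin{equation}
\dot Z=i\Omega Z+i(Q+W)\xi,\qquad\delta D=\re Z+P .
\end{equation}
Since $Kx+D=0$ on the orbit, $\delta E=\Omega(\delta I_1+\delta I_2)$. By Eq.~(\ref{E}), $\delta E$ is conserved in the linearized motion. The fixed spin lengths imply $\re(\zeta^*Z)=A_1\delta I_1-A_2\delta I_2$, and hence
\begin{equation}
QP=\re(W^*Z)+(A_1c_2+A_2c_1)\,\delta E/\Omega .
\end{equation}
The five real variables $(\xi,\dot\xi,Z,\delta E)$ therefore obey closed equations. If they all vanish, then $Q\,\delta I_1=0$, so $\delta I_j=0$ and both $z_j$ are rotated by the same angle. Thus these variables omit only the displacement along the orbit.

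Divide $Z$ and $P$ by $K$, and let primes denote derivatives in $\tau=\Omega t$, with the origin chosen so that $W=|W|e^{i\tau}$. Then
\begin{equation}\label{floq}
Z'=iZ+i\sigma(1+\epsilon e^{i\tau})\xi,\qquad L(\partial_\tau)\xi=-\re Z-P,\qquad P=\epsilon\re(e^{-i\tau}Z)+\beta\,\delta E .
\end{equation}
Here $L(\mu)=1+(2\kappa\Omega\mu+\Omega^2\mu^2)/(\omega_c^2+\kappa^2)$, and
\begin{equation}\label{par}
\sigma=\frac{\sum_j\omega_j^2p_j}{h\Omega^2},\qquad
\epsilon=\frac{|\omega_1^2-\omega_2^2|\,\rho}{x_*\sum_j\omega_j^2p_j},\qquad
\beta=\frac{g_1^2g_2^2x_*\sum_jr_j^2p_j}{K\Omega^2\sum_j\omega_j^2p_j}.
\end{equation}
By Eq.~(\ref{simple}), $\beta\ne0$. The Poincar\'e map of the orbit has one multiplier equal to $1$, associated with $\delta E$. The other four are the Floquet multipliers of Eq.~(\ref{floq}) at $\delta E=0$. We call the orbit transversally stable if these four lie inside the unit circle.

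Set $\delta E=0$ and $d=\re Z+P=-L\xi$. Equation (\ref{floq}) gives $P'=\sigma\epsilon\xi\sin\tau$ and $d'=-\im Z$. Differentiating again, and writing $\Delta(\mu)=(1+\mu^2)L(\mu)-\sigma$, we find
\begin{equation}\label{scalar}
\Delta(\partial_\tau)\xi=\sigma\epsilon\,\xi\cos\tau-P,\qquad
P=\epsilon\,\frac{d\cos\tau-d'\sin\tau}{1+\epsilon\cos\tau}\qquad(\epsilon<1).
\end{equation}
For $0<\sigma<1$, the single-ensemble form of Eq.~(\ref{count}) puts all roots of $\Delta$ in the open left half-plane. The constants
\begin{equation}
M_0=\sup_{k\in\mathbb R}\frac1{|\Delta(ik)|},\qquad M_1=\sup_{k\in\mathbb R}\frac{\sqrt{1+k^2}\,|L(ik)|}{|\Delta(ik)|}
\end{equation}
are then finite. \emph{The orbit is transversally stable whenever}
\begin{equation}\label{crit}
0<\sigma<1,\qquad\epsilon<1,\qquad\theta\equiv\epsilon\sigma M_0+\frac{\epsilon M_1}{1-\epsilon}<1 .
\end{equation}
Indeed, a multiplier on the unit circle would give a complex solution $\xi=\sum_n\xi_ne^{i(\nu+n)\tau}$ of Eq.~(\ref{scalar}) with real $\nu$. Let $f=\Delta(\partial_\tau)\xi$. In the mean-square norm, Parseval's identity gives $\|\xi\|\le M_0\|f\|$ and $(\|d\|^2+\|d'\|^2)^{1/2}\le M_1\|f\|$. Equation (\ref{scalar}) then gives $\|f\|\le\theta\|f\|$, so $\xi$, $d$, $P$ and $Z$ all vanish. The same holds for every smaller $\epsilon$. The multipliers are inside the circle at $\epsilon=0$ and cannot cross it, which proves the claim.

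As an example, take
\begin{equation}
\omega_c=\kappa,\quad\omega_1=\tfrac45\kappa,\quad\omega_2=\tfrac35\kappa,\quad\frac{g_2}{g_1}=\frac43,\quad
\lambda_1^2=\frac{\sqrt{73}}{32}\kappa^2,\quad\lambda_2^2=\frac{\sqrt{13}}{12}\kappa^2,
\end{equation}
so that $N_1/N_2\approx1.58$. Then $\Omega=\kappa$, $p_1=p_2=\kappa^2/4$, $\tan\phi_1=3/8$, $\tan\phi_2=2/3$, $\sigma=1/2$ and $\epsilon=7/50$. Here $\Delta=(1+\mu+\mu^2)^2/2$. With $y=k^2$ and $R=y^2-y+1\ge3/4$, we have $|\Delta|=R/2$ and $|L|^2=1+y^2/4$. Thus $M_0=8/3$. The elementary bounds $1+y\le5R/2$ and $4+y^2\le6R$ give $M_1\le\sqrt{15}$. Hence $\theta<0.84$, and the orbit is transversally stable for these and all nearby parameters.

\medskip\noindent\emph{Approach to the locked phase:} Let the orbit be transversally stable, with period $T=2\pi/\Omega$ and energy $E_*$. Equation (\ref{floq}) with $\delta E=1$ then has a unique $2\pi$-periodic solution, whose field component we write as $\xi_*=\sum_n\xi_ne^{in\tau}$. Periodicity of $Z$ requires that its resonant forcing vanish, that is, $\xi_1=-\epsilon\xi_0$.

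This solution cannot have constant $\xi_*$. If it did, $\epsilon>0$ would force $\xi_*=0$ and $Z=Z_1e^{i\tau}$. The field equation would read $\re(Z_1e^{i\tau})+\epsilon\re Z_1+\beta=0$, giving $Z_1=0$ and $\beta=0$, a contradiction. Therefore
\begin{equation}
\Gamma\equiv\gamma\Omega^2\sum_nn^2|\xi_n|^2>0 .
\end{equation}

The center manifold of the Poincar\'e map is a curve tangent to this periodic solution, so $w=E-E_*$ is a coordinate on it. A trajectory starting there has $\dot x=w\dot\xi_*+O(w^2)$ during one return. Integrating Eq.~(\ref{E}) gives the return map
\begin{equation}\label{map}
w\mapsto w-\Gamma Tw^2+O(w^3).
\end{equation}
Small negative $w$ move away from zero. Small positive $w$ decrease to zero, with $1/w_{n+1}=1/w_n+\Gamma T+O(w_n)$, and the return times tend to $T$. By (B), the five-dimensional strong stable manifold $\Sigma$ of the orbit divides a neighborhood into two sides. \emph{Every trajectory on the side that projects to $w>0$ converges to the locked orbit, with}
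\begin{equation}\label{law}
E(t)-E_*\sim\frac1{\Gamma t}\qquad(t\to\infty).
\end{equation}
The orbit thus attracts an open set without being Lyapunov stable, and is an attractor in Milnor's sense \cite{milnor}. In generic systems a half-stable cycle occurs only at a bifurcation. Here it occupies an open region of parameters, because Eqs.~(\ref{order}), (\ref{window}) and (\ref{crit}) are strict inequalities.

\medskip\noindent\emph{Transition to the locked phase:} Fix any $\omega_j$, $N_j$, $\omega_c$, $\kappa$ and $\lambda_2/\lambda_1$ satisfying Eq.~(\ref{order}). Vary $\eta$ through the common scale of the couplings, that is, through the pump strength. This leaves $\Omega$ fixed.

As $\eta\to0^+$, Eq.~(\ref{p}) forces $p_j\to\lambda_j^2$. The locked orbit shrinks to the stationary superradiant state, which has $x=x_*$ at $\eta=0$. Also $\epsilon\to0$, and $\sigma$ tends to a weighted mean of the $\omega_j^2/\Omega^2$, which lies in $(0,1)$. So Eqs.~(\ref{crit}) and (\ref{law}) hold for all small $\eta>0$, however different the ensembles are.

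Let $Y_\eta$ be the stationary superradiant state with $x>0$. At $\eta=0$ it has $F(0)=K(1-\sigma)>0$. Its eigenvalues are therefore $\pm i\Omega$ and four with negative real part. By (B), for small $\eta$ there are two-dimensional center manifolds $C_\eta$, with projections $\pi_\eta$, in a fixed neighborhood $U$ whose only fixed point is $Y_\eta$. By Eq.~(\ref{E2}), $Y_\eta$ is a nondegenerate minimum of $E$, and is stable on both sides of $\eta=0$. We can thus choose a smaller open neighborhood $V$ such that, for all small $\eta$, trajectories starting in $V$ or in $\pi_\eta(V)$ stay in $U$.

We showed above that at $\eta=0$ almost every trajectory converges to $Y_0$ or to its parity image. Discard also the four-dimensional strong stable manifolds of these two points, which are null sets. Take any remaining initial state, converging to $Y_0$ say. At some time $t_0$ its trajectory is in $V$, with a projection different from $Y_0$. By continuity, the same initial state evolved with small $\eta>0$ is in $V$ at time $t_0$, and its projection is bounded away from $Y_0$ as $\eta\to0$.

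The locked orbit, in contrast, shrinks to $Y_0$. It therefore lies in $C_\eta$ and bounds a small invariant disc there. A closed orbit of a planar flow encloses a fixed point, which must be $Y_\eta$. The projected trajectory starts outside this disc and cannot enter it, so it cannot converge to $Y_\eta$. By Sec.~II it converges to the only other possible limit in $U$, the locked orbit. The original trajectory does the same.

Hence \emph{for almost every initial state there is an $\eta_0>0$ such that the trajectory converges to a locked orbit for all $0<\eta<\eta_0$.} Draw the initial state from any fixed probability density, and let $\mathcal P$ be the probability of ending on a locked orbit. Dominated convergence gives
\begin{equation}\label{jump}
\mathcal P=0\quad\text{for }\eta\le0,\qquad\lim_{\eta\to0^+}\mathcal P=1 .
\end{equation}
The density may be concentrated near the normal, inverted or either mixed phase. Thus $\eta=0$ is a dynamical phase boundary, even though $Y_\eta$ never loses stability.

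\medskip\noindent\emph{Nearly identical ensembles:} The basin can also be found at finite $\eta$. Write
\begin{equation}
\omega_{1,2}^2=\omega^2\pm\chi x_*^2,\qquad g_{1,2}^2=g^2\mp\chi ,
\end{equation}
and let $\chi\to0$ with $x_*$, $\omega$, $g$, $N_j$, $\omega_c$ and $\kappa$ fixed. At $\chi=0$ this is the model of Ref.~\cite{mivehvar}, up to a spin rotation, and $\ell=|\vec J_1+\vec J_2|$ is conserved. Define
\begin{equation}
\ell_\pm=|S_1\pm S_2|,\qquad\ell_c=K\omega/g^2,\qquad\ell_*=K\Omega/g^2>\ell_c .
\end{equation}
We assume $\ell_-<\ell_*<\ell_+$, which is Eq.~(\ref{window}) at $\chi=0$. Let $\ell_0$ be the initial value of $\ell$. We show in three steps that \emph{almost every initial state with $\max(\ell_c,\ell_-)<\ell_0<\ell_*$ converges to a locked orbit for all sufficiently small $\chi\neq0$.} The required smallness depends on the state.

First, the root of Eq.~(\ref{p}) remains simple at $\chi=0$, where $\epsilon=0$, $\sigma=\omega^2/\Omega^2$ and $\ell=\ell_*$. The orbit is therefore transversally stable for small $\chi$, including zero, and its strong stable manifold $\Sigma_\chi$ varies continuously. Since $\ell$ is conserved at $\chi=0$, the five-dimensional manifold $\Sigma_0$ is an open part of the level set $\ell=\ell_*$. In a fixed neighborhood $\mathcal N$ of the orbit and its parity image, $\Sigma_\chi$ is thus a graph $\ell=\ell_*+\psi_\chi$, with $\psi_\chi\to0$ uniformly.

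Second, we confine the trajectory. Let $E_0$ be the function (\ref{E}) at $\chi=0$. Its minimum at fixed $\ell$ is
\[
\mathcal E(\ell)=\min_x\left[Kx^2/2-\ell(\omega^2+g^2x^2)^{1/2}\right],
\]
which strictly decreases with $\ell$. Put $G=E_0-\mathcal E(\ell)\ge0$. At $\chi=0$ the total spin behaves as a single ensemble. For $\ell>\ell_c$ its two fixed points with $x=0$ are unstable, and its other two have $G=0$. So $G$ decreases to zero for almost every initial state.

Choose $\ell_1$ between $\max(\ell_c,\ell_-)$ and $\ell_0$. Choose $G_0>0$ and $0<\alpha<\min(\ell_*-\ell_0,\ell_+-\ell_*)$ small enough that $G_0<\mathcal E(\ell_1)-\mathcal E(\ell_0)$ and that the compact set $\mathcal T=\{G\le2G_0,\ \ell\ge\ell_1\}$ has two properties: it avoids $x=0$, and its part with $|\ell-\ell_*|\le\alpha$ lies in $\mathcal N$. The latter is possible because $\{G=0,\ \ell=\ell_*\}$ consists exactly of the two orbits.

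At $\chi=0$, $G$ decreases to zero on all trajectories in $\mathcal T$, and does so uniformly by Dini's theorem. Let $t_1$ be a time after which $G\le G_0/2$ on all of them. For small $\chi$, any trajectory starting with $G\le G_0$ and $\ell\ge\ell_1$ then keeps $G\le2G_0$ for a time $t_1$, and ends that interval with $G\le G_0$. Our trajectory reaches $G<G_0$ at a time $t_0$ independent of small $\chi$, with $\ell=\ell_0+o(1)$. It is bounded uniformly in $\chi$, so $E-E_0=O(\chi)$ along it. For all $t\ge t_0$, Eq.~(\ref{E}) gives
\[
\mathcal E(\ell(t))\le E(t_0)+O(\chi)\le\mathcal E(\ell_0)+G_0+o(1)<\mathcal E(\ell_1).
\]
Thus $\ell(t)>\ell_1$, and by induction over intervals of length $t_1$ the trajectory stays in $\mathcal T$.

Third, suppose that it converged to a fixed point. There the spins are collinear up to $O(\chi)$, so $\ell=\ell_\pm+o(1)$, and $\ell\ge\ell_1$ selects $\ell_+$. The trajectory would have to cross the layer $|\ell-\ell_*|\le\alpha$ inside $\mathcal N$, where $\ell-\ell_*-\psi_\chi$ would change sign. It would then meet $\Sigma_\chi$ and converge to a locked orbit, a contradiction. By Sec.~II its limit is a locked orbit, as claimed.

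Conversely, for almost every state with $\ell_0>\ell_*$, the energy at $\chi=0$ falls below $\mathcal E(\ell_*)$ in finite time. Since $E_*\to\mathcal E(\ell_*)$, such a state cannot lock for small $\chi$. When $\ell_-\ge\ell_c$ the two cases cover almost all of phase space, and
\begin{equation}\label{basin}
\lim_{\chi\to0}\mathcal P=\operatorname{Prob}(\ell_0<\ell_*).
\end{equation}
For independent isotropic spin directions $\ell_0^2$ is uniformly distributed, and the limit is $(\ell_*^2-\ell_-^2)/(\ell_+^2-\ell_-^2)$.

The inequality $\ell_->\ell_c$ reads $|\lambda_1^2-\lambda_2^2|/\omega>K/2$. This is the condition of Ref.~\cite{bhatt} for a transition from a mixed phase to superradiance. The mixed phases have $\ell=\ell_-<\ell_*$. In the regime considered here, Eq.~(\ref{basin}) therefore shows that a slightly perturbed mixed phase ends in the locked phase with probability tending to one.

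\section{Conclusions}

Every semi-classical trajectory of the two-species Dicke model ends at a fixed point or on a dark periodic orbit. For unequal atomic frequencies the mixed phases are always unstable, and the normal and stationary superradiant phases exhaust the typical behavior unless Eqs.~(\ref{order}) and (\ref{eta}) both hold. Beyond that boundary a locked phase appears. It relaxes as $1/t$, and its capture probability tends to one at onset. By Eq.~(\ref{lock}) it has two simple signatures: the precession frequency is independent of pump power and cavity loss, and the photon number is inversely proportional to pump power.

Some questions remain. Equation (\ref{crit}) is a sufficient condition only, and we have determined the size of the basin only near onset and for nearly identical ensembles. In both limits $\epsilon$ is small and the final approach is slow. Because the orbit attracts from one side, quantum noise at finite atom number or atomic relaxation may give it a finite lifetime, which we have not calculated.

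\end{document}
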